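\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\sP}{\mathscr P}
\newcommand{\sF}{\mathscr F}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Ys}{\mathsf Y}
\allowdisplaybreaks

\begin{document}

\title[Slow-fast McKean-Vlasov equations by coupling]{Law of large numbers and central limit theorem for slow-fast McKean-Vlasov equations: a proof by coupling}
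\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Li and Xie on a slow-fast McKean-Vlasov system that depends on the laws of both components: the strong averaging principle and the central limit theorem, each with rate $\eps$. We use no partial differential equation on Wasserstein space and no It\^o formula along flows of measures. Resampling the fast motion controls the oscillating terms, and one linearization around its stationary solution identifies the drifts that contain measure derivatives. Both theorems are obtained under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

The object of this paper is the two-scale McKean-Vlasov system
\begin{equation}\label{sde}
\left\{\begin{aligned}
\dif X^\eps_t&=F(X^\eps_t,\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\dif t
+G(X^\eps_t,\cL_{X^\eps_t},\cL_{Y^\eps_t})\dif W^1_t,&X^\eps_0&=\xi,\\
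\dif Y^\eps_t&=\eps^{-1}c(X^\eps_t,\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\dif t
+\eps^{-2}b(\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\dif t\\
&\quad+\eps^{-1}\sigma(\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\dif W_t,&Y^\eps_0&=\eta,
\end{aligned}\right.
\end{equation}
in $\R^{d_1}\times\R^{d_2}$. Here $0<\eps\le1$, $W=(W^1,W^2)$ is an $(\sF_t)$-Brownian motion in $\R^{d_1}\times\R^{d_2}$, and $\xi,\eta$ are $\sF_0$-measurable. We write $\sigma=(\sigma_1,\sigma_2)$, so the noise $W^1$ acts on both components. The law $\cL_U$ of a random variable $U$ is viewed as a point of the Wasserstein space $(\sP_2,\cW_2)$.

For systems that do not involve the fast law, the optimal strong rate of averaging is due to R\"ockner, Sun and Xie \cite{RSX}, and a central limit theorem to Hong, Li, Liu and Sun \cite{HLLS}. Once the fast law enters, the frozen dynamics is itself non-linear. Li, Wu and Xie \cite{LWX} met this difficulty with a regularity theory for the Poisson equation on $\R^{d_2}\times\sP_2$, and Li and Xie \cite{LX} used that theory to prove the two theorems considered here. Later work has extended the averaging principle. Hou, Li and Xie \cite{HLX} allow H\"older coefficients under non-degenerate noise. Hong, Hu, Liu and Yang \cite{HHLY} treat small noise and super-linear kernels by time discretization. Aleksian and Ottobre \cite{AO} let the fast drift depend on the slow position. For the quantitative central limit theorem for \eqref{sde} we know of no proof other than that of \cite{LX}.

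To describe the results, let $\zeta^\mu$ be the invariant measure of the frozen equation
\begin{equation}\label{frozen}
\dif Y_r=b(\mu,Y_r,\cL_{Y_r})\dif r+\sigma(\mu,Y_r,\cL_{Y_r})\dif W_r,
\end{equation}
and put $\bar F(x,\mu)=\int F(x,\mu,y,\zeta^\mu)\zeta^\mu(\dif y)$ and $\bar G(x,\mu)=G(x,\mu,\zeta^\mu)$. {\bf Theorem \ref{main1}} says that $X^\eps$ is within $O(\eps)$, in $L^2$, of the solution of
\begin{equation}\label{ave}
\dif\bar X_t=\bar F(\bar X_t,\cL_{\bar X_t})\dif t+\bar G(\bar X_t,\cL_{\bar X_t})\dif W^1_t,\qquad\bar X_0=\xi.
\end{equation}
{\bf Theorem \ref{main2}} identifies the law of $Z^\eps_t=(X^\eps_t-\bar X_t)/\eps$ up to an error $O(\eps)$.

The argument of \cite{LX} needs the smoothness of the Poisson solution up to third order in the measure variables, an It\^o formula along flows of measures, and a backward equation on a product of Wasserstein spaces. We use none of these. Since $b$ and $\sigma$ see the slow component only through its law, inserting the true laws in them and deleting $c$ produces an ordinary contracting diffusion $\hat Y$. Two estimates then carry the proof. The first, Lemma \ref{flu}, decouples $\hat Y$ from any slow process by resampling its past. It gives the strong theorem at once, and also the weak rate. The second, Lemma \ref{resp}, is the linear response of \eqref{frozen} to a deterministic change of its coefficients. The same linear functional computes $\p_\mu\bar F$, the $\nu$-derivative of the corrector, and the bias of the true system, so these can be matched without further differentiation.

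Several ideas are borrowed. Regarding the system as linear but non-autonomous is the viewpoint of \cite{HLX}. Correctors are classical \cite{PV}, and non-autonomous ones appear in \cite{XQ}. Lemma \ref{flu} combines Gordin's martingale decomposition \cite{Go} with a resampling coupling of the kind used by Wu \cite{Wu}. The kernel in Subsection 5.1 is in the spirit of Cormier's linearization at an invariant measure \cite{Co}. The comparison with the limit through a backward equation follows \cite{RX,LX}, but here takes place in finite dimensions.

Section 2 states the theorems and Section 3 collects stability estimates. The averaging principle is proved in Section 4 and the central limit theorem in Section 5.

\medskip\noindent{\bf Notations.} We fix $T>0$. Constants $C$, including those in $O(\cdot)$, do not depend on $\eps$ or on times in $[0,T]$. Matrices carry the Hilbert-Schmidt norm, and $\br x=1+|x|$. Besides the usual norm $\|U\|_{L^p}$ we use
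\[
\|U\|_p=\big(\E[|U|^p\mid\sF_0]\big)^{1/p},\qquad\rho=1+|\xi|+|\eta|.
\]
The probability space is enlarged whenever an independent variable is needed. Derivatives in a measure are Lions derivatives. A function belongs to $\cC^k$ if all its derivatives of orders $1,\dots,k$ are bounded and continuous. Derivatives in the extra variable of a Lions derivative count towards the order, and the function itself may be unbounded.

We use three textbook facts, the first two from \cite[Chapter 5]{CD} and the third from \cite{Kr}.
\begin{itemize}
\item[(F1)] If $f\in\cC^2(\sP_2)$, then $f(\cL_{U+v})=f(\cL_U)+\E[\p_\nu f(\cL_U)(U)v]+O(\|v\|_{L^2}^2)$.
\item[(F2)] Such an $f$ has a linear derivative $f^\flat(\nu,y)$. It satisfies $\p_yf^\flat=\p_\nu f$ and
$f(\nu')-f(\nu)=\int_0^1\!\int f^\flat(\nu+a(\nu'-\nu),y)(\nu'-\nu)(\dif y)\dif a$.
\item[(F3)] Let an ordinary SDE have Borel coefficients that are of linear growth and of class $\cC^2$ in space, uniformly in time. Its solution is twice differentiable in the initial point in every $L^p$, and the derivatives solve the differentiated equations. If $g$ is $C^2$ with polynomially growing derivatives, so is its image under the transition operators, and this image solves the backward Kolmogorov equation.
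\end{itemize}

\section{Statement of main results}

We always assume the dissipativity condition of \cite{LX}.

\medskip\noindent{\bf (H)} There are $c_2>c_1\ge0$ such that, for all values of the arguments,
\begin{multline*}
2(y-y')\cdot\big(b(\mu,y,\nu)-b(\mu,y',\nu')\big)+3|\sigma(\mu,y,\nu)-\sigma(\mu,y',\nu')|^2\\
\le c_1\cW_2(\nu,\nu')^2-c_2|y-y'|^2.
\end{multline*}

\begin{theorem}[Strong convergence]\label{main1}
Assume {\bf(H)}, that $\xi,\eta\in L^2$, that all coefficients are Lipschitz, and that, uniformly in the omitted arguments $\mu,\nu$,
\begin{equation}\label{mixed}
|F(x,y)-F(x',y)-F(x,y')+F(x',y')|\le C|x-x'|\,|y-y'|.
\end{equation}
Then $\sup_{t\le T}\E|X^\eps_t-\bar X_t|^2\le C\eps^2$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{LX}. There \eqref{mixed} appears as a bound on $\p_y\p_xF$, and further smoothness of $F,b,\sigma$ is required.
\end{remark}

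For the second theorem let $G=G(x,\mu)$. Given measures $m_r,n_r$ depending continuously on $r$, we call
\begin{equation}\label{inputs}
\dif Y'_r=b(m_r,Y'_r,n_r)\dif r+\sigma(m_r,Y'_r,n_r)\dif W_r
\end{equation}
the equation \emph{with inputs} $(m,n)$. It is an ordinary SDE. Let $n_r$ be the law of the solution of \eqref{frozen} with initial law $\nu$, let $Y'$ have inputs $(\mu,n)$ and start at $y$, and define
\begin{equation}\label{Phi}
\Phi(x,\mu,y,\nu)=\int_0^\infty\big[\E F(x,\mu,Y'_r,n_r)-\bar F(x,\mu)\big]\dif r.
\end{equation}
Let $\overline{\p_\nu\Phi}(x,\mu)(\cdot)$ be the Lions derivative of $\nu\mapsto\int\Phi(x,\mu,y,\nu)\zeta^\mu(\dif y)$ at $\nu=\zeta^\mu$. In the following formulas $\nu=\zeta^\mu$, and any other bar denotes integration in $y$ against $\zeta^\mu$:
\begin{gather*}
\theta=(\theta^1,\theta^2)=(\p_y\Phi\,\sigma_1,\p_y\Phi\,\sigma_2),\qquad
\beta=\p_y\Phi\,c+\sum_{i,j}(G\sigma_1^*)_{ij}\p_{x_i}\p_{y_j}\Phi,\\
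\Sigma=\overline{\theta\theta^*}-\bar\theta^1(\bar\theta^1)^*,\qquad
\gamma(x,\mu)=\iint\overline{\p_\nu\Phi}(x,\mu)(\tilde y)\,c(\tilde x,\mu,\tilde y,\zeta^\mu)\,\zeta^\mu(\dif\tilde y)\mu(\dif\tilde x).
\end{gather*}
Write $\bar\mu_t=\cL_{\bar X_t}$ and, for an integrable process $U$,
\[
\mathsf F^U_t(x)=\E[\p_\mu\bar F(x,\bar\mu_t)(\bar X_t)U_t],\qquad
\mathsf G^U_t(x)=\E[\p_\mu G(x,\bar\mu_t)(\bar X_t)U_t].
\]
The limit equation is
\begin{equation}\label{lim}
\dif\bar Z_t=\big[\p_x\bar F\,\bar Z_t+\mathsf F^{\bar Z}_t+\gamma+\bar\beta\big]\dif t
+\big[\p_xG\,\bar Z_t+\mathsf G^{\bar Z}_t+\bar\theta^1\big]\dif W^1_t+\sqrt\Sigma\,\dif\tilde W_t,
\end{equation}
with $\bar Z_0=0$. Its coefficients are evaluated at $(\bar X_t,\bar\mu_t)$, and $\tilde W$ is a new independent Brownian motion.

\begin{theorem}[Central limit theorem]\label{main2}
Assume {\bf(H)}, $G=G(x,\mu)$, $\xi,\eta\in L^4$, $b,\sigma,F,G\in\cC^3$ and $c,\p_x\p_yF\in\cC^2$. Then the coefficients of \eqref{lim} are well defined, and for every $\varphi\in\cC^3(\sP_2(\R^{d_1}))$,
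\[
\sup_{t\le T}|\varphi(\cL_{Z^\eps_t})-\varphi(\cL_{\bar Z_t})|\le C\eps.
\]
In particular, $\sup_{t\le T}|\E\phi(Z^\eps_t)-\E\phi(\bar Z_t)|\le C\eps$ for $\phi\in\cC^3(\R^{d_1})$.
\end{theorem}

\begin{remark}
(i) Equation \eqref{lim} is the limit found in \cite{LX}. Indeed, \eqref{Phi} is the formula given there for the solution of the Poisson equation. In the notation of that paper,
\[
\bar\beta=\overline{c\cdot\p_y\Phi}+\overline{\sigma_1^*\cdot\p_x\p_y\Phi}\cdot G,\qquad
\gamma=\tilde\E\Big[\overline{\overline{c\cdot\p_\nu\Phi}}(\tilde{\bar X}_t)\Big].
\]
We take \eqref{Phi} as a definition and prove what we need about it.

(ii) The hypotheses of \cite[Theorem 2.3]{LX}, which involve derivatives up to order six, imply ours. We read its function classes as they are used there: bounds are uniform in the remaining variables and include mixed derivatives. Fourth moments of $\xi,\eta$ enter that paper through its Lemma 3.3.
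\end{remark}

\section{Stability and auxiliary estimates}

Put $\lambda=(c_2-c_1)/4$, and let $L$ be a Lipschitz constant of $\sigma$.

\begin{lemma}\label{stab}
Let $\dif U=(B+B')\dif r+(S+S')\dif W$ and $f=|B'|+|S'|$. Then
\[
\|U_r\|^2\le\e^{-2\lambda r}\|U_0\|^2+C\int_0^r\e^{-2\lambda(r-s)}\|f_s\|^2\dif s
\]
in each of the following cases.
\begin{itemize}
\item[(a)] $2U\cdot B+3|S|^2\le c_1\|U\|_{L^2}^2-c_2|U|^2$, and the norm is that of $L^2$.
\item[(b)] $2U\cdot B+3|S|^2\le-c_2|U|^2$ and $|S|\le L|U|$, and the norm is $\|\cdot\|_p$ or $\|\cdot\|_{L^p}$ with $2\le p\le p_0$. Here $p_0>4$ depends only on $c_2$ and $L$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (b) take $a>0$ with $aL^2\le c_2/4$, and set $p_0=4+a/2$. Young's inequality gives
\[
2U\cdot(B+B')+(p-1)|S+S'|^2\le-2\lambda|U|^2+Cf^2.
\]
In case (a) this holds for $p=2$ after taking expectations. By It\^o's formula and H\"older's inequality, $\frac{\dif}{\dif r}\|U_r\|^2\le-2\lambda\|U_r\|^2+C\|f_r\|^2$.
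\end{proof}

We apply the lemma to differences of solutions. The pair $(B,S)$ is the increment of $(b,\sigma)$ in $(y,\nu)$ in case (a), and in $y$ alone in case (b); the forcing $f$ collects everything else. By differentiating {\bf(H)} we may also apply it to the corresponding linearized equations. For \eqref{sde} we first change time by $t=\eps^2r$.

By (a), the flow of \eqref{frozen} contracts $\cW_2$ at rate $\lambda$, so $\zeta^\mu$ exists and is unique (compare \cite{Wa}). Comparing two parameters and letting $r\to\infty$ gives
\[
\cW_2(\zeta^\mu,\zeta^{\mu'})\le C\cW_2(\mu,\mu').
\]
Hence $\bar F$ and $\bar G$ are Lipschitz. By (b), the integrand in \eqref{Phi} decays exponentially. Also by (b), the solution with inputs $(\mu,\zeta^\mu)$ started at $0$ is bounded in $L^{p_0}$ and converges in law to $\zeta^\mu$. So the $p_0$-th moment of $\zeta^\mu$ is bounded for $\mu$ in bounded sets.

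From now on we drop $\eps$ from $X,Y,Z$, and write $\mu_t=\cL_{X_t}$, $\nu_t=\cL_{Y_t}$ and $\bar\zeta_t=\zeta^{\bar\mu_t}$. Define
\begin{equation}\label{hatY}
\dif\hat Y_t=\eps^{-2}b(\mu_t,\hat Y_t,\nu_t)\dif t+\eps^{-1}\sigma(\mu_t,\hat Y_t,\nu_t)\dif W_t,\qquad\hat Y_0=0.
\end{equation}
This process is independent of $\sF_0$. Let $\hat\nu_t$ be its law and $P^\eps_{s,t}$ its transition operators. Boundary layers are absorbed in the function
\[
\ell_t=\eps+\e^{-\lambda t/(4\eps^2)}+\e^{-\lambda(T-t)/(4\eps^2)},\qquad\text{for which}\quad\int_0^T\ell_t^2\dif t\le C\eps^2.
\]

\begin{lemma}\label{mom}
Under the hypotheses of Theorem \ref{main1}, for $s,t\le T$ and $2\le p<\infty$,
\begin{gather*}
\|X_t\|_4+\|Y_t\|_4\le C\rho,\qquad\|\hat Y_t\|_{p_0}\le C,\qquad\|X_t-X_s\|_{L^2}\le C|t-s|^{1/2},\\
\|\bar X_t\|_p\le C_p\rho,\qquad\|\bar X_t-\bar X_s\|_p\le C_p\rho|t-s|^{1/2},\\
\|Y_t-\hat Y_t\|_4\le C\rho\ell_t,\qquad\cW_2(\nu_t,\zeta^{\mu_t})+\cW_2(\hat\nu_t,\zeta^{\mu_t})\le C\ell_t.
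\end{gather*}
\end{lemma}

\begin{proof}
Lemma \ref{stab}(a), applied to the difference between $Y$ and the constant $0$, gives
\[
\|Y_t\|_{L^2}^2\le C\Big(1+\sup_{s\le t}\|X_s\|_{L^2}^2+\int_0^t\|Y_s\|_{L^2}^2\dif s\Big).
\]
Together with the usual estimate for $X$ and Gronwall's inequality, this bounds $\mu_t$ and $\nu_t$ in $\sP_2$. The same argument with (b) and conditional norms now gives the first line. The second line is standard for a Lipschitz equation. For $Y-\hat Y$ use (b), with forcing $\eps|c|$.

Finally, fix $t$ and use (a) to compare $Y$ with the stationary solution of \eqref{frozen} with $\mu=\mu_t$, run at speed $\eps^{-2}$. The forcing at time $s\le t$ is $O(\eps+\sqrt{t-s})$ in $L^2$. Hence $\cW_2(\nu_t,\zeta^{\mu_t})\le C\ell_t$, and the bound for $\hat\nu_t$ follows from that for $Y-\hat Y$.
\end{proof}

\begin{lemma}\label{grad}
Let $b,\sigma\in\cC^2$. Let $P,P'$ be the transition operators of \eqref{inputs} over a time interval of length $r$, for two pairs of inputs that stay within distance $\delta$ on this interval. If $\nabla g,\nabla g'$ are bounded and Lipschitz, then $|\nabla Pg|\le C\e^{-\lambda r}\|\nabla g\|_\infty$ and
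\[
|\nabla Pg(y)-\nabla P'g'(y')|\le C\e^{-\lambda r/2}\big(|y-y'|+\delta+\|\nabla g-\nabla g'\|_\infty\big).
\]
The last constant depends on $g,g'$ only through those bounds.
\end{lemma}

\begin{proof}
Let $U,U'$ be the solutions started at $y,y'$, and $J,J'$ their Jacobians, so that $\nabla Pg(y)=\E[\nabla g(U_r)J_r]$. Lemma \ref{stab}(b) gives
\[
\|J_s\|_{L^4}+\|J'_s\|_{L^4}\le C\e^{-\lambda s},\qquad\|U_s-U'_s\|_{L^4}\le C(|y-y'|+\delta).
\]
The equation for $J-J'$ has forcing at most $C(|U-U'|+\delta)|J'|$. By (b) again, $\|J_r-J'_r\|_{L^2}\le C\sqrt r\,\e^{-\lambda r}(|y-y'|+\delta)$. Both claims follow.
\end{proof}

\section{Strong convergence in the averaging principle}

\subsection{A fluctuation estimate}

For a function $g_t(\vartheta,y)$ let $g^\circ_t=g_t-\int g_t(\vartheta,y)\hat\nu_t(\dif y)$.

\begin{lemma}\label{flu}
Let $\Theta$ be an adapted process, and suppose that
\[
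|g_t(\vartheta,y)-g_t(\vartheta',y)-g_t(\vartheta,y')+g_t(\vartheta',y')|\le Q(\vartheta,\vartheta',y,y')\min\{1,|y-y'|\}.
\]
Let $q>1$ and let $K$ be $\sF_0$-measurable. Suppose that $\|g_t(\Theta_s,U)\|_1<\infty$ and $\|Q(\Theta_s,\Theta_{s'},U,U')\|_q\le K\eps$ whenever $|s-s'|\le\eps^2$ and $U,U'$ have law $\hat\nu_t$ and are independent of $\sF_0$. Then
\begin{equation}\label{weak}
\big|\E[g^\circ_t(\Theta_t,\hat Y_t)\mid\sF_0]\big|\le CK\eps.
\end{equation}
If these hypotheses hold for all $t\le T$ with $q>4$, and $g_t$ is uniformly Lipschitz in $y$, then
\begin{equation}\label{strong}
\Big\|\int_0^\tau g^\circ_t(\Theta_t,\hat Y_t)\dif t\Big\|_4\le C(1+K)\eps,\qquad\tau\le T.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$, and put $t_j=\min\{j\eps^2,t\}$ and $\E_j=\E[\,\cdot\mid\sF_{t_j}]$. Let $U^j$ be the value at time $t$ of the solution of \eqref{hatY} restarted at time $t_j$ from an independent variable with law $\hat\nu_{t_j}$. Then $U^j$ has law $\hat\nu_t$ and is independent of $\sF_{t_j}$. Hence
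\begin{equation}\label{res}
\E_jg^\circ_t(\Theta_{t_i},\hat Y_t)=\E_j\big[g_t(\Theta_{t_i},\hat Y_t)-g_t(\Theta_{t_i},U^j)\big],\qquad i\le j.
\end{equation}
Lemma \ref{stab}(b) gives $\|\hat Y_t-U^j\|_4\le C\e^{-\lambda(t-t_j)/\eps^2}$.

We telescope the sequence $\E_jg^\circ_t(\Theta_{t_j},\hat Y_t)$, which vanishes at $j=0$. This yields $g^\circ_t(\Theta_t,\hat Y_t)=\sum_{j=1}^{\lceil t/\eps^2\rceil}(M_j(t)+I_j(t))$, where
\[
M_j=(\E_j-\E_{j-1})g^\circ_t(\Theta_{t_{j-1}},\hat Y_t),\qquad
I_j=\E_j\big[g^\circ_t(\Theta_{t_j},\hat Y_t)-g^\circ_t(\Theta_{t_{j-1}},\hat Y_t)\big].
\]
By \eqref{res},
\[
|I_j|\le\E_j\big[Q(\Theta_{t_j},\Theta_{t_{j-1}},\hat Y_t,U^j)\min\{1,|\hat Y_t-U^j|\}\big].
\]
The minimum decays exponentially in $(t-t_j)/\eps^2$ in each norm $\|\cdot\|_{p'}$ with $p'<\infty$. H\"older's inequality therefore gives $\sum_j\|I_j\|_p\le CK\eps$ for $1\le p<q$. Since $\E_0M_j=0$, this proves \eqref{weak}.

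If $g_t$ is Lipschitz in $y$, then \eqref{res} gives $\|M_j(t)\|_4\le C\e^{-\lambda(t-t_j)/\eps^2}$. Set $M_j(t)=0$ for $t\le(j-1)\eps^2$. The variables $\int_0^\tau M_j(t)\dif t$ are martingale differences for the filtration $(\sF_{j\eps^2})_j$. There are $O(\eps^{-2})$ of them, each of norm $O(\eps^2)$. By Burkholder's inequality their sum has norm $O(\eps)$, which proves \eqref{strong}.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Put
\[
\hat F_t(x)=\int F(x,\mu_t,y,\nu_t)\hat\nu_t(\dif y),\qquad F^\circ_t(x,y)=F(x,\mu_t,y,\nu_t)-\hat F_t(x).
\]
The drift of $X-\bar X$ equals
\[
F^\circ_t(\bar X_t,\hat Y_t)+\big[F(X_t,\mu_t,Y_t,\nu_t)-F(\bar X_t,\mu_t,\hat Y_t,\nu_t)\big]+\big[\hat F_t(\bar X_t)-\bar F(\bar X_t,\bar\mu_t)\big].
\]
By \eqref{mixed}, the estimate \eqref{strong} applies to the first term with $\Theta=\bar X$, $Q=C|x-x'|$ and $K=C\rho$. By Lemma \ref{mom}, the two brackets and the diffusion coefficient $G(X_t,\mu_t,\nu_t)-G(\bar X_t,\bar\mu_t,\bar\zeta_t)$ are bounded by
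\[
C\big(|X_t-\bar X_t|+\cW_2(\mu_t,\bar\mu_t)+|Y_t-\hat Y_t|+\ell_t\big).
\]
Let $v_t=\|X_t-\bar X_t\|_4^2$, so that $\cW_2(\mu_t,\bar\mu_t)^2\le\E v_t$. The Burkholder-Davis-Gundy inequality gives
\[
v_t\le C\rho^2\eps^2+C\int_0^t(v_s+\E v_s)\dif s.
\]
Apply Gronwall's inequality first to $\E v_t$ and then to $v_t$. We obtain
\begin{equation}\label{Zbound}
\|Z_t\|_4\le C\rho,
\end{equation}
which implies the theorem.\qed

\section{Functional central limit type theorem}

We now assume the hypotheses of Theorem \ref{main2}.

\subsection{Linear response of the frozen equation}

Fix $x$ and $\mu$, and put $\zeta=\zeta^\mu$ and $A=(b,\sigma,F(x,\cdot))$. Let $\Ys$ be a stationary solution of \eqref{frozen}, and $P_r$ the semigroup of \eqref{inputs} with constant inputs $(\mu,\zeta)$. For $U\in L^2$ set
\[
DA_r[U]=\p_yA(\mu,\Ys_r,\zeta)U+\E\big[\p_\nu A(\mu,y,\zeta)(\Ys_r)U\big]\big|_{y=\Ys_r}.
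\]
Given a deterministic perturbation $h_r(y)=(h^b_r,h^\sigma_r,h^F_r)(y)$ of $A$, let $V$ solve the linear equation
\begin{equation}\label{tan}
\dif V_r=\big(Db_r[V_r]+h^b_r(\Ys_r)\big)\dif r+\big(D\sigma_r[V_r]+h^\sigma_r(\Ys_r)\big)\dif W_r,\qquad V_0=0.
\end{equation}
By Lemma \ref{stab}(a), $|\E\,DF_r[V_r]|^2\le C\int_0^r\e^{-2\lambda(r-s)}\|h_s\|_{L^2(\zeta)}^2\dif s$. So the Riesz theorem represents $\E\,DF_r[V_r]$ by a kernel acting on $(h^b,h^\sigma)$. Since $\Ys$ is stationary, delaying $h$ delays the response by the same amount, and the kernel depends only on $r-s$. Thus
\[
\cK_r(h):=\int h^F_r\dif\zeta+\E\,DF_r[V_r]=\int h^F_r\dif\zeta+\int_0^r(\kappa_{r-s},h_s)_{L^2(\zeta)}\dif s,
\]
with $\int_0^\infty\e^{2\lambda r}\|\kappa_r\|_{L^2(\zeta)}^2\dif r\le C$. For $h$ independent of time, define the bounded linear functional
\[
\Lambda(h)=\int h^F\dif\zeta+\int_0^\infty(\kappa_r,h)_{L^2(\zeta)}\dif r.
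\]
The Cauchy-Schwarz inequality and Fubini's theorem give, respectively,
\begin{align}
\cK_r(h)&=\Lambda(h)+O(\e^{-\lambda r}\|h\|_\infty)&&\text{if $h$ is independent of time},\label{K1}\\
\int_0^\infty\cK_r(h)\dif r&=\Lambda\Big(\int_0^\infty h_r\dif r\Big)&&\text{if }\int_0^\infty\|h_r\|_\infty\dif r<\infty.\label{K2}
\end{align}

\begin{lemma}\label{resp}
Let $\delta_r=\delta_0\e^{-\lambda r/4}$ with $\delta_0>0$. Let $Y'$ have inputs $(m,n)$ and laws $n'_r$. Suppose that $\|Y'_0-\Ys_0\|_{L^4}\le\min\{\delta_0,\delta_0^2\}$ and that, for $r\le R$,
\[
\cW_2(m_r,\mu)+\cW_2(n_r,\zeta)\le\delta_r,\qquad
\sup_y|A(m_r,y,n_r)-A(\mu,y,n'_r)-h_r(y)|\le\delta_r^2.
\]
Then $|\E F(x,m_R,Y'_R,n_R)-\bar F(x,\mu)-\cK_R(h)|\le C\delta_R^2$, with $C$ independent of $x,\mu,R,\delta_0$.
\end{lemma}

\begin{proof}
Put $U=Y'-\Ys$. Lemma \ref{stab}(b) gives $\|U_r\|_{L^4}\le C\delta_r$. By Taylor's formula and (F1),
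\begin{align*}
A(m_r,Y'_r,n_r)-A(m_r,\Ys_r,n_r)&=\p_yA(\mu,\Ys_r,\zeta)U_r+O(|U_r|^2+\delta_r^2),\\
A(m_r,y,n_r)-A(\mu,y,\zeta)&=h_r(y)+\E[\p_\nu A(\mu,y,\zeta)(\Ys_r)U_r]+O(\delta_r^2).
\end{align*}
Adding these at $y=\Ys_r$ shows that $A(m_r,Y'_r,n_r)-A(\mu,\Ys_r,\zeta)$ equals $DA_r[U_r]+h_r(\Ys_r)$, up to an error $O(\delta_r^2)$ in $L^2$. The $b$ and $\sigma$ components of this identity, with Lemma \ref{stab}(a), give $\|U_R-V_R\|_{L^2}\le C\delta_R^2$. The expectation of the $F$ component is then the claim.
\end{proof}

We use this lemma three times; constant factors in its hypotheses are absorbed by enlarging $\delta_0$. Let $g_y$ be the linear derivative of $A(\mu,y,\cdot)$ at $\zeta$, so that $\nabla g_y=\p_\nu A(\mu,y,\zeta)(\cdot)$. Applying (F1) to $A(\mu,y,\cdot)$, and Taylor's formula to $g_y$, we get
\begin{equation}\label{lin}
A(\mu,y,n)-A(\mu,y,n')=\int g_y\,\dif(n-n')+O\big(\cW_2(n,\zeta)^2+\cW_2(n',\zeta)^2\big).
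\end{equation}
Put $\Gamma(y,\tilde y)=\int_0^\infty\nabla P_rg_y(\tilde y)\dif r$. This function is bounded by Lemma \ref{grad}.

\begin{lemma}\label{ident}
The following Lions derivatives exist:
\[
\p_\mu\bar F(x,\mu)(\tilde x)=\Lambda\big(\p_\mu A(\mu,\cdot,\zeta)(\tilde x)\big),\qquad
\overline{\p_\nu\Phi}(x,\mu)(\tilde y)=\Lambda\big(\Gamma(\cdot,\tilde y)\big).
\]
Both are bounded and of class $\cC^2$ in $x$, and the first is of class $\cC^2$ in $\tilde x$, with uniform bounds.
\end{lemma}

\begin{proof}
Let $\cL_\vartheta=\mu$, $v\in L^2$ and $\mu'=\cL_{\vartheta+v}$. Let $Y'$ solve \eqref{frozen} with parameter $\mu'$ and $Y'_0=\Ys_0$. Then $m=\mu'$, $n=n'$, and $\cW_2(n_r,\zeta)\le C\|v\|_{L^2}$ by Lemma \ref{stab}(a). Lemma \ref{resp} applies with $h(y)=\E[\p_\mu A(\mu,y,\zeta)(\vartheta)v]$ and $\delta_R=C\|v\|_{L^2}$. Letting $R\to\infty$ and using \eqref{K1}, we find
\[
\bar F(x,\mu')-\bar F(x,\mu)=\Lambda(h)+O(\|v\|_{L^2}^2).
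\]
This is the first formula.

Next let $v\in L^2$ be $\sF_0$-measurable, and let $n_r$ be the law of the solution of \eqref{frozen} started at $\Ys_0+v$. Let $Y'$ have inputs $(\mu,n)$ and $Y'_0=\Ys_0$, and call its transition operators $P'_{0,r}$. With $\delta_0=C\|v\|_{L^2}$, Lemma \ref{stab} shows that $n_r$ and $n'_r$ are within $\delta_r$ of $\zeta$. Both measures evolve under $P'$, so Lemma \ref{grad} gives
\[
\int g_y\,\dif(n_r-n'_r)=\E\big[P'_{0,r}g_y(\Ys_0+v)-P'_{0,r}g_y(\Ys_0)\big]=h_r(y)+O(\delta_r^2),
\]
where $h_r(y)=\E[\nabla P_rg_y(\Ys_0)v]$. By \eqref{lin}, Lemma \ref{resp} applies. Integrate its conclusion over $R\ge0$ and use \eqref{K2}:
\[
\int\Phi(x,\mu,y,\cL_{\Ys_0+v})\zeta(\dif y)=\Lambda\big(\E[\Gamma(\cdot,\Ys_0)v]\big)+O(\|v\|_{L^2}^2).
\]
This is the second formula.

The bounds and the regularity in $\tilde x$ follow because $\Lambda$ is bounded on $L^2(\zeta)$. In both formulas $h^b$ and $h^\sigma$, and hence $V$, do not depend on $x$. So differentiating $\cK_r(h)$ in $x$ just replaces $F$ by $\p_xF$ or $\p_x^2F$. For these functions too, \eqref{K1} holds uniformly in $x$.
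\end{proof}

For a function of $(x,\mu,y,\nu)$, a subscript $t$ now means evaluation at $\mu=\bar\mu_t$, $\nu=\bar\zeta_t$. For fixed $t$, put $\omega_s=\e^{\lambda|t-s|/(4\eps^2)}\ell_t$. Then $\ell_s+|t-s|^{1/2}\le C\omega_s$, so Lemma \ref{mom} and \eqref{Zbound} give
\begin{equation}\label{close}
\|X_s-\bar X_t\|_{L^2}+\|\bar X_s-\bar X_t\|_{L^2}+\cW_2(\nu_s,\bar\zeta_t)+\cW_2(\hat\nu_s,\bar\zeta_t)\le C\omega_s.
\end{equation}

\begin{lemma}\label{bias}
Uniformly in $x$, we have $\hat F_t(x)=\bar F_t(x)+\eps\big[\mathsf F^Z_t(x)+\gamma_t(x)\big]+O(\ell_t^2)$.
\end{lemma}

\begin{proof}
Take $\mu=\bar\mu_t$ above, and let $s\le t$. We expand $A(\mu_s,y,\nu_s)-A(\mu,y,\hat\nu_s)$ in two steps.

First let $k=\p_\mu A(\mu,y,\zeta)(\cdot)$. Since $k$ is bounded and Lipschitz, and the martingale part of $X_t-X_s$ is orthogonal to $\sF_s$,
\[
\E[k(\bar X_t)(X_t-X_s)]=\E[k(\bar X_s)(X_t-X_s)]+O(t-s)=O(t-s).
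\]
Therefore (F1) and \eqref{close} give
\begin{equation}\label{h1}
\begin{aligned}
A(\mu_s,y,\nu_s)-A(\mu,y,\nu_s)&=\E[k(\bar X_t)(X_s-\bar X_t)]+O(\omega_s^2)\\
&=\eps\,\E[k(\bar X_t)Z_t]+O(\omega_s^2).
\end{aligned}
\end{equation}

Second, apply It\^o's formula to $\tau\mapsto P^\eps_{\tau,s}g_y(Y_\tau)$, using (F3):
\begin{align*}
\int g_y\,\dif(\nu_s-\hat\nu_s)&=\E\big[P^\eps_{0,s}g_y(\eta)-P^\eps_{0,s}g_y(0)\big]\\
&\quad+\frac1\eps\int_0^s\E\big[\nabla P^\eps_{\tau,s}g_y(Y_\tau)\,c(X_\tau,\mu_\tau,Y_\tau,\nu_\tau)\big]\dif\tau.
\end{align*}
The first term is $O(\e^{-\lambda s/\eps^2})=O(\omega_s^2)$. Put $r=(s-\tau)/\eps^2$ and $N_r(\tilde x,\tilde y)=\nabla P_rg_y(\tilde y)c_t(\tilde x,\tilde y)$. We replace the expectation in the integral successively by
\[
\E N_r(\bar X_\tau,\hat Y_\tau),\qquad\iint N_r\,\dif\bar\mu_\tau\dif\hat\nu_\tau,\qquad\iint N_r\,\dif\mu\,\dif\zeta.
\]
Each replacement costs $O(\e^{-\lambda r/2}\omega_\tau)$. For the first this follows from Lemmas \ref{mom} and \ref{grad} and \eqref{close}. For the second it follows from \eqref{weak} with $Q=C\e^{-\lambda r/2}|\tilde x-\tilde x'|$. For the third it follows from Lemma \ref{grad} and \eqref{close}. As $\omega_\tau=\e^{\lambda r/4}\omega_s$, the total cost is $O(\eps\omega_s)=O(\omega_s^2)$. Extending the integral in $r$ to infinity costs no more. By \eqref{lin},
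\begin{equation}\label{h2}
A(\mu,y,\nu_s)-A(\mu,y,\hat\nu_s)=\eps\iint\Gamma(y,\tilde y)c_t(\tilde x,\tilde y)\,\mu(\dif\tilde x)\zeta(\dif\tilde y)+O(\omega_s^2).
\end{equation}

Let $h(y)$ be the sum of the main terms in \eqref{h1} and \eqref{h2}. It does not depend on $s$, and $\|h\|_\infty\le C\eps$. Apply Lemma \ref{resp} to $Y'_r=\hat Y_{\eps^2r}$, with $R=t/\eps^2$ and $\delta_r=C\omega_{\eps^2r}$; the initial condition is met because $\omega_0\ge1$. With \eqref{K1} we get $\hat F_t(x)-\bar F_t(x)=\Lambda(h)+O(\ell_t^2)$. By Lemma \ref{ident}, $\Lambda(h)=\eps[\mathsf F^Z_t(x)+\gamma_t(x)]$.
\end{proof}

\subsection{Weak fluctuation estimate}

We have $\Phi_t(x,y)=\int_0^\infty[P_rF_t(x,\cdot)(y)-\bar F_t(x)]\dif r$, where $P_r$ has inputs $(\bar\mu_t,\bar\zeta_t)$. By Lemma \ref{grad} and dominated convergence, $\p_x^i\p_y\Phi_t$ is bounded and continuous for $i\le3$, and Lipschitz in $y$ for $i\le2$. Hence, with $y$-derivatives understood almost everywhere,
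\begin{equation}\label{growth}
|\p_x^i\p_y^j\theta_t|\le C\br y,\quad|\p_x^i\p_y^j\beta_t|\le C\br x\br y\qquad\text{if }i,j\le1\text{ or }(i,j)=(2,0).
\end{equation}
The coefficients of \eqref{lim} are Borel in time, because the derivatives in them are limits of difference quotients. The equation is affine in $\bar Z$ with bounded linear part, so it has a unique solution in $L^2$.

From now on $\mathsf F^{\bar Z}$ and $\mathsf G^{\bar Z}$ are treated as given functions of $(t,x)$. By Lemma \ref{ident}, they and $\gamma_t$ are bounded and of class $\cC^2$ in $x$. Define $\hat Z$ by $\hat Z_0=0$ and
\begin{equation}\label{hatZ}
\dif\hat Z_t=\big[\p_xF_t\,\hat Z_t+\mathsf F^{\bar Z}_t+\gamma_t+\beta_t\big]\dif t
+\big[\p_xG_t\,\hat Z_t+\mathsf G^{\bar Z}_t\big]\dif W^1_t+\theta_t\,\dif W_t,
\end{equation}
with coefficients evaluated at $(x,y)=(\bar X_t,\hat Y_t)$. By \eqref{growth} and Lemma \ref{mom},
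\begin{equation}\label{hatZb}
\|\hat Z_t\|_p\le C\rho,\qquad\|\hat Z_t-\hat Z_s\|_p\le C\rho|t-s|^{1/2},\qquad2\le p<p_0.
\end{equation}

\begin{lemma}\label{weakZ}
Let $\psi(x,z)=\phi(z)+k(x)\cdot z$, where $\phi\in\cC^3$ and $k\in\cC^2$ is bounded. Then
\[
|\E\psi(\bar X_t,\hat Z_t)-\E\psi(\bar X_t,\bar Z_t)|\le C\eps,
\]
where $C$ depends on $\psi$ only through the bounds on $k$ and on the derivatives of $\phi$ and $k$.
\end{lemma}

\begin{proof}
With the laws given, $(\bar X,\bar Z)$ is an ordinary diffusion. Let $u(s,x,z)$ be the expectation of $\psi$ at time $t$ when this diffusion starts from $(x,z)$ at time $s$. Put $w=1+|x|+|z|$.

The matrix $\sqrt\Sigma$ need not be smooth. So, to differentiate $u$, we replace $\sqrt\Sigma\,\dif\tilde W$ by
\[
\int\big(\theta^1_s(\bar X_s,y)-\bar\theta^1_s(\bar X_s),\ \theta^2_s(\bar X_s,y)\big)\,\mathcal N(\dif s,\dif y),
\]
where $\mathcal N$ is an independent vector-valued Gaussian white noise with intensity $\dif s\,\bar\zeta_s(\dif y)$. Given $\sF_0$ and $W^1$, both noises are Gaussian with the same covariance, so $u$ is unchanged.

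The equation for $z$ is affine. Its linear part and the first two $x$-derivatives of that part are bounded. By \eqref{growth}, its inhomogeneous part and the first two $x$-derivatives of that part are $O(\br x)$, in $L^2(\bar\zeta_s)$ for the new noise. The proof of (F3), applied first to the equation for $x$ and then to that for $z$, does not depend on the dimension of the noise. It shows that the solution $Z^{s,x,z}_t$ is affine in $z$, with
\[
\|\p_x^i\p_zZ^{s,x,z}_t\|_{L^p}\le C_p,\qquad\|\p_x^iZ^{s,x,z}_t\|_{L^p}\le C_pw,\qquad i\le2,\ p<\infty.
\]
Consequently $u$ and $\p_zu$ are $C^2$ in $(x,z)$, the function $u$ solves the backward equation, $|\p_xu|\le Cw$, and
\begin{equation}\label{ub}
|\p_x^i\p_z^ju|\le Cw^i\qquad\text{for }j\ge1,\ i+j\le3.
\end{equation}

By the definition of $\Sigma$, the generator of $(\bar X,\bar Z)$ at time $s$ is the $\bar\zeta_s$-average of the generator of $(\bar X,\hat Z)$ with $\hat Y_s=y$ frozen. The part of the latter that depends on $y$, applied to $u$, is
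\begin{align*}
H_s(x,z,y)&=(\p_xF_s\,z+\beta_s)\cdot\p_zu+\sum_{i,j}\big(G_s(\theta^1_s)^*\big)_{ij}\p_{x_i}\p_{z_j}u\\
&\quad+\tfrac12\Tr\Big[\big(\theta_s\theta_s^*+2\theta^1_s(\p_xG_s\,z+\mathsf G^{\bar Z}_s)^*\big)\p_z^2u\Big].
\end{align*}
With $\Theta=(\bar X,\hat Z)$, It\^o's formula for $u(s,\Theta_s)$ therefore gives
\begin{equation}\label{ito}
\E\psi(\bar X_t,\hat Z_t)-\E\psi(\bar X_t,\bar Z_t)=\int_0^t\E\Big[H_s(\Theta_s,\hat Y_s)-\int H_s(\Theta_s,y)\bar\zeta_s(\dif y)\Big]\dif s.
\end{equation}
By \eqref{growth} and \eqref{ub},
\begin{equation}\label{Hb}
|\p_{(x,z)}^i\p_y^jH_s|\le C\br x\br y\,w\,(w+\br y),\qquad i,j\le1.
\end{equation}

In Lemma \ref{flu} we can thus take for $Q$ the product of $|(x,z)-(x',z')|$ and the right side of \eqref{Hb}, in which each of $|x|,|y|,|z|$ is replaced by the larger of its two values. The factor $\br x$ has all conditional moments. The other four factors have conditional moments of every order below $p_0$. Choose $q>1$ with $4q<p_0$. Then H\"older's inequality, Lemma \ref{mom} and \eqref{hatZb} give $K=C\rho^4$.

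By \eqref{weak}, replacing $H_s(\Theta_s,\hat Y_s)$ by $\int H_s(\Theta_s,y)\hat\nu_s(\dif y)$ in \eqref{ito} costs $O(\eps)$. Finally, $|\p_yH_s|\le C\br xw^2\br y^2$, the measures $\hat\nu_s$ and $\bar\zeta_s$ have bounded fourth moments, and $\cW_2(\hat\nu_s,\bar\zeta_s)\le C\ell_s$. So replacing $\hat\nu_s$ by $\bar\zeta_s$ costs at most $C\int_0^T\ell_s\dif s\le C\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

It remains to compare $Z$ with $\hat Z$.

\medskip\noindent{\bf Step 1: the oscillating drift.} Define the finite-dimensional corrector
\[
\Psi_t(x,y)=\eps^{-2}\int_t^TP^\eps_{t,s}\big[F^\circ_s(x,\cdot)\big](y)\,\dif s.
\]
The integrand has mean zero under $\hat\nu_t$. Lemma \ref{grad} therefore gives $|\p_x^i\Psi_t|\le C\br y$ for $i\le2$. We also compare the integrand with that of $\Phi_t$, using Lemma \ref{grad} with $\delta=C\omega_s$, as \eqref{close} permits. The tail beyond $T$ is $O(\ell_t)$, so
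\begin{equation}\label{PsiPhi}
|\p_x^i\p_y\Psi_t(x,y)-\p_x^i\p_y\Phi_t(x,y')|\le C(\ell_t+|y-y'|),\qquad i=0,1.
\end{equation}

By (F3), $\Psi$ solves the backward equation of $\hat Y$ with source $\eps^{-2}F^\circ$. It\^o's formula for $\eps\Psi_t(\bar X_t,Y_t)$ thus gives
\begin{align*}
\frac1\eps\int_0^tF^\circ_s(\bar X_s,Y_s)\dif s
&=\int_0^t\Big[\p_y\Psi\,c+\sum_{i,j}(G\sigma_1^*)_{ij}\p_{x_i}\p_{y_j}\Psi\Big]\dif s+\int_0^t\p_y\Psi\,\sigma\,\dif W_s+\eps\mathcal R_t,\\
\mathcal R_t&=\Psi_0(\xi,\eta)-\Psi_t(\bar X_t,Y_t)+\int_0^t\p_x\Psi\,G\,\dif W^1_s\\
&\quad+\int_0^t\big[\p_x\Psi\,\bar F+\tfrac12\Tr(GG^*\p_x^2\Psi)\big]\dif s.
\end{align*}
Here $\Psi$ is evaluated at $(s,\bar X_s,Y_s)$, the coefficients $\bar F,G$ at $(\bar X_s,\bar\mu_s)$, and $c,\sigma$ as in \eqref{sde}. Lemma \ref{mom} gives $\|\mathcal R_t\|_2\le C\rho^3$.

By \eqref{PsiPhi}, the two integrands in the first line differ from $\beta_s(\bar X_s,\hat Y_s)$ and $\theta_s(\bar X_s,\hat Y_s)$ by at most
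\[
C\br{\bar X_s}\br{\hat Y_s}\big(\ell_s+|Y_s-\hat Y_s|\big)+C\eps|Z_s|.
\]
Since $p_0>4$, the norm $\|\cdot\|_2$ of this quantity is at most $C\rho^2\ell_s$. Hence
\begin{equation}\label{mart}
\Big\|\frac1\eps\int_0^tF^\circ_s(\bar X_s,Y_s)\dif s-\int_0^t\beta_s(\bar X_s,\hat Y_s)\dif s-\int_0^t\theta_s(\bar X_s,\hat Y_s)\dif W_s\Big\|_2\le C\rho^3\eps.
\end{equation}

\medskip\noindent{\bf Step 2: linearization.} The drift of $Z$ equals
\[
\frac{F^\circ_s(\bar X_s,Y_s)}\eps+\frac{\hat F_s(\bar X_s)-\bar F_s(\bar X_s)}\eps+\frac{F(X_s,\mu_s,Y_s,\nu_s)-F(\bar X_s,\mu_s,Y_s,\nu_s)}\eps.
\]
The first term is handled by \eqref{mart}. The second is $\mathsf F^Z_s+\gamma_s+O(\ell_s^2/\eps)$ by Lemma \ref{bias}. By Taylor's formula, the third is
\[
\p_xF_s(\bar X_s,\hat Y_s)Z_s+O\big(|Z_s|(\eps|Z_s|+|Y_s-\hat Y_s|+\ell_s)\big).
\]
By (F1), the diffusion coefficient of $Z$ is $\p_xG_s\,Z_s+\mathsf G^Z_s+O(\eps(1+|Z_s|^2))$.

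In view of \eqref{Zbound}, $Z$ therefore satisfies the integral form of \eqref{hatZ} with $\mathsf F^Z,\mathsf G^Z$ in place of $\mathsf F^{\bar Z},\mathsf G^{\bar Z}$, up to an error whose norm $\|\cdot\|_2$ is at most $C\rho^3\eps$. Gronwall's inequality gives
\[
\|Z_t-\hat Z_t\|_2\le C\rho^3\eps+C\Big(\int_0^t\Delta_s^2\dif s\Big)^{1/2},\qquad
\Delta_s=\|\mathsf F^Z_s-\mathsf F^{\bar Z}_s\|_\infty+\|\mathsf G^Z_s-\mathsf G^{\bar Z}_s\|_\infty.
\]
For each $x$, apply Lemma \ref{weakZ} with $\phi=0$ and with $k$ a row of $\p_\mu\bar F(x,\bar\mu_s)(\cdot)$ or of $\p_\mu G(x,\bar\mu_s)(\cdot)$. Lemma \ref{ident} permits this. It shows that $\mathsf F^{\hat Z}-\mathsf F^{\bar Z}$ and $\mathsf G^{\hat Z}-\mathsf G^{\bar Z}$ are uniformly $O(\eps)$, so
\[
\Delta_s\le C\eps+C\,\E|Z_s-\hat Z_s|.
\]
Take expectations in the bound for $\|Z_t-\hat Z_t\|_2$, square, and use Gronwall's inequality once more. We obtain
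\begin{equation}\label{final}
\sup_{t\le T}\E|Z_t-\hat Z_t|\le C\eps.
\end{equation}

\medskip\noindent{\bf Step 3: conclusion.} By \eqref{final} and Lemma \ref{weakZ} with $k=0$, we have $|\E\phi(Z_t)-\E\phi(\bar Z_t)|\le C\eps$ for $\phi\in\cC^3$. The constant depends on $\phi$ only through bounds on its first three derivatives. By (F2),
\[
\varphi(\cL_{Z_t})-\varphi(\cL_{\bar Z_t})=\E\phi(Z_t)-\E\phi(\bar Z_t),\qquad
\phi=\int_0^1\varphi^\flat\big(a\cL_{Z_t}+(1-a)\cL_{\bar Z_t},\cdot\big)\dif a.
\]
Since $\nabla\varphi^\flat=\p_\mu\varphi$, the first three derivatives of this $\phi$ are bounded uniformly in $t$ and $\eps$. The theorem follows.\qed

\end{document}
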